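# Two set quantifiers, or one set variable, suffice for MSO on countable linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carton, Colcombet and Puppis proved that a language of countable words is recognizable if and only if it is MSO-definable, and that a block of existential set quantifiers followed by a block of universal ones suffices. We strengthen this in two ways. First, the prefix ∃X∀Y suffices, and this is optimal. Second, a single reused set variable suffices. The second result places every such language at a finite level of Selivanovski's hierarchy of C-sets, and we show that every finite level is attained. Finally, such a language is Borel exactly when it is definable in weak MSO.

## 1. Introduction

A *word* is a countable linear order labelled by a finite alphabet A. A language is *regular* if it is recognized by a finite ⊛-monoid (Section 2). FO and MSO stand for first-order and monadic second-order logic.

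### Previously known results

Carton, Colcombet and Puppis [1] proved that the regular languages are effectively the MSO-definable ones. Moreover, each has a definition

$$\exists X_1\dots\exists X_m\ \forall Y_1\dots\forall Y_n\ \varphi,\qquad \varphi\in\mathrm{FO}.$$

Their construction makes m grow with the monoid. They also showed that the existential block alone is insufficient. On finite words, Thomas [9] had shown that one set quantifier suffices. Colcombet and Sreejith [3, 4] characterized several proper fragments of MSO on countable words, including weak MSO, in which set quantifiers range over finite sets.

To measure topological complexity, add a blank letter □. Let [L] ⊆ (A∪{□})^ℚ be the set of labellings that give a word of L when the blanks are erased. The normal form of [1] gives [L] ∈ **Δ**¹₂. Interpreting ℚ in the binary tree places [L] among Kolmogorov's R-sets, since regular tree languages are R-sets [5]. That general bound cannot be lowered for trees, where every finite level of the R-hierarchy occurs [5].

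The *C-sets* form a much smaller class: the least σ-algebra that contains the Borel sets and is closed under the Suslin operation 𝒜. The finite levels of their hierarchy are defined as follows.

- Σ₀ = Π₀ is the class of clopen sets.
- Σₙ₊₁ = 𝒜Πₙ, and Πₙ₊₁ consists of the complements of these sets.
- 𝔅ₙ is the σ-algebra generated by Πₙ.

Thus 𝔅₀ is the class of Borel sets and Σ₁ is the class of analytic sets. Pradic conjectured that every MSO-definable set of words on ℚ lies at a finite level. (I recall this conjecture from her talks on the logical complexity of MSO over countable linear orders, and have no printed reference.)

### New results

**Theorem 1.** Every regular language is effectively definable by a sentence ∃X∀Y φ, and by a sentence ∀X∃Y φ′. Here X and Y are single set variables, and φ and φ′ are first-order. The number of quantifier alternations in φ and φ′ is bounded by an absolute constant.

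A *one-variable formula* is an MSO formula that uses only one set variable, which may be requantified. First-order variables are unrestricted. In such a formula, no subformula beginning with a set quantifier has a set parameter. The *depth* of the formula is the nesting depth of its set quantifiers. The *height* of a finite monoid is the largest number of 𝒥-classes in a chain.

**Theorem 2.** A language recognized by a finite ⊛-monoid of height d is effectively definable by a one-variable sentence of depth at most 2d.

**Theorem 3.**

(a) If L is recognized by a finite ⊛-monoid of height d, then [L] ∈ 𝔅_d.

(b) For each n ≥ 1 there is a regular language Lₙ over a one-letter alphabet such that [Lₙ] is Σₙ-complete under continuous reductions. It has a one-variable definition of depth n, but none of depth n−1.

(c) L₂ is not definable with only one occurrence of a set quantifier. Nor is it definable by any Boolean combination of existential MSO sentences.

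Part (a) proves Pradic's conjecture. Part (b) shows that no constant can replace the bounds in Theorems 2 and 3(a). Part (c) shows that the prefix in Theorem 1 is optimal, and it strengthens the lower bound of [1].

**Theorem 4.** For a regular language L, either L is definable in weak MSO, or [L] is **Σ**¹₁-hard or **Π**¹₁-hard. Hence [L] is Borel if and only if L is definable in weak MSO, and this is decidable.

### Credit for methods

Guessing the values of intervals and checking them locally comes from [1]. Lemma 5 adapts Büchi's classical merging argument, and Lemma 7 is a variant of Colcombet's compaction of additive labellings [2]. Spreading several bits over consecutive positions is Thomas's idea [9]. Induction on 𝒥-classes goes back to Schützenberger and was developed for countable words in [3].

The main new steps are a coding by one set that works on every countable order (Lemma 8), and an induction for arbitrary finite ⊛-monoids that needs no set parameters (Section 5).

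## 2. Preliminaries

A *⊛-monoid* is a set M with a product π defined on all countable words over M, such that π(a) = a and π(∏ᵢuᵢ) = π(∏ᵢπ(uᵢ)). The empty word has product 1.

For a nonempty finite set P, a *P-shuffle* is a word over P, of the order type η of ℚ, in which every letter of P occurs densely. It is unique up to isomorphism. We write a^ω, a^{ω\*} and P^η for the products of aaa⋯, of ⋯aaa and of the P-shuffle. A finite ⊛-monoid is presented by the tables of these operations and of the binary product [1].

A language is *recognized* by M if it equals h⁻¹(F) for a product-preserving map h from words to M and some F ⊆ M. A *condensation* is an equivalence relation with convex classes. We use three published facts.

**(F1)** [8; see also 1] Every word on a countable dense order with at least two points has a convex subword that is a P-shuffle for some P.

**(F2)** [1] For a set Y of positions, write x ≈_Y y if membership in Y is constant on the closed interval between x and y. Every condensation equals ≈_Y for some Y.

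**(F3)** [2] Let D be a linear order and S a finite semigroup. Let σ map pairs x<y to S and satisfy σ(x,y)σ(y,z) = σ(x,z). Then there is g : D → {1,…,2|S|} with the following property. Call x and y *neighbours* if g(x) = g(y) ≥ g(z) for all z between them. For each class of neighbours there is an idempotent e such that σ(x,y) = e for all x<y in the class.

We also use standard facts about Green's relations in a finite monoid [7]:

- If ab 𝒥 a then ab ℛ a, and dually (*stability*).
- ℛ is preserved by multiplication on the left.
- All ℋ-classes in a 𝒥-class have the same size.
- If e and f are 𝒥-equivalent idempotents, then e = st and f = ts for some s and t.

**Notation.** Fix a morphism h into a finite ⊛-monoid M, and a word with domain W. For convex K ⊆ W, let val(K) be the image under h of the subword on K. Put ℓ(x) = val({x}). For x<y, let v(x,y) be the value of the open interval (x,y).

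A *table* is a map t from pairs x<y to M. It is *correct* on a set if it agrees with v on all pairs from that set. It is *additive* on a set if

$$t(x,z)=t(x,y)\,\ell(y)\,t(y,z)$$

for all x<y<z in that set.

An M-valued quantity is *FO-definable* from some data if, for each a ∈ M, an FO formula in those data says that the quantity equals a. If a definition offers several results, we take the least in a fixed ordering of M. If it offers none, we take 1. All formulas below are computable from h and do not depend on the word.

## 3. Limits and verification

**Lemma 5.** Given a table t and a set E ⊆ W, there is an element $\hat t(E)\in M$ that is FO-definable from E, the letters, and the restriction of t to pairs from E. If t is correct on E, then $\hat t(E)$ is the value of the convex hull H of E.

*Proof.* Put $\hat t(\emptyset)=1$, and assume E ≠ ∅. Write t⁺(x,y) = t(x,y)ℓ(y). Call (x,r) ∈ E×M a *right anchor* in either of two cases:

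- x = max E and r = 1;
- r = e^ω for an idempotent e such that, for every s ∈ E, there are y,z ∈ E with x,s < y < z and t⁺(x,y) = t⁺(y,z) = e.

This is an FO condition. Suppose that t is correct on E. If E has no maximum, Ramsey's theorem applied to a cofinal ω-sequence gives right anchors at cofinally many positions.

We claim that every right anchor satisfies r = val(H∩(x,∞)). This is clear in the first case. In the second case, choose witnesses y₁<z₁<y₂<z₂<⋯ cofinal in E. Then t⁺(x,zᵢ) = e = t⁺(yᵢ,zᵢ), so

$$t^+(y_i,y_{i+1})=t^+(x,z_i)\,t^+(z_i,y_{i+1})=t^+(x,y_{i+1})=e.$$

Thus H∩(x,∞) has value e^ω.

Define left anchors symmetrically. Take a left anchor (x′,r′) and a right anchor (x,r) with x′ ≤ x. Let $\hat t(E)$ be r′ℓ(x′)t(x′,x)ℓ(x)r if x′<x, and r′ℓ(x)r if x′ = x. ∎

**Lemma 6.** There is an FO formula Check(t,I,Y) such that, for every table t and every convex I, the table t is correct on I if and only if ∀Y Check(t,I,Y).

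*Proof.* Check says that t is additive on I and that the following two conditions hold for all x<y in I with x ≉_Y y. Put

$$K=\{z>x: z\approx_Y x\},\qquad K'=\{z<y:z\approx_Y y\}.$$

Let u be the word formed by the ≈_Y-classes strictly between those of x and y, where a class C is labelled $\hat t(C)$.

1. If u is empty, then $t(x,y)=\hat t(K)\,\hat t(K')$.
2. If u is a P-shuffle, then $t(x,y)=\hat t(K)\,P^\eta\,\hat t(K')$.

Each class is FO-definable from Y and any of its members, so Check is first-order. By Lemma 5, a correct table satisfies Check for every Y.

Conversely, assume ∀Y Check(t,I,Y). For x,y ∈ I, write x ∼ y if t is correct on the closed interval between them. Additivity makes ∼ transitive, so ∼ is a condensation of I. Extend it to W and choose Y for it by (F2). By Lemma 5, $\hat t(K)=\mathrm{val}(K)$ for every convex subset K of a ∼-class.

Suppose that there is more than one ∼-class. If two classes were adjacent, condition 1 would make t correct on their union, which is impossible. So the classes are densely ordered. By (F1), some convex set of classes, labelled by their values, is a P-shuffle. The classes strictly between any two of them again form a P-shuffle. Condition 2 then makes t correct on the union of all these classes, which is again impossible.

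Hence there is at most one class, and t is correct on I. ∎

## 4. One set determines all values

**Lemma 7.** For each finite semigroup S there are a finite set Γ and FO formulas with the following property. For all D and σ as in (F3), the formulas define σ from some colouring D → Γ.

*Proof.* Take g from (F3), and let e(x) be the idempotent of the class of x. Adjoin an identity to S and put σ(x,x) = 1. Let

$$N_k(x)=\{z\ge x: g(z)=k \text{ and } g\le k\text{ on }[x,z]\}.$$

The elements of this set are neighbours of one another. If it has a least element z, put r_k(x) = σ(x,z).

If N_k(x) is nonempty and has no least element, then σ(x,z) is the same for all z ∈ N_k(x). Indeed, given z and z′, choose z″ ∈ N_k(x) below both. Then σ(x,z) = σ(x,z″)e(z″) = σ(x,z′). Let r_k(x) be this common value. If N_k(x) is empty, put r_k(x) = 1.

Define l_k(x) symmetrically, looking to the left. Colour x by g(x), e(x), and all the r_k(x) and l_k(x).

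Given x<y, let k be the maximum of g on [x,y], and let Z be the set of points of [x,y] where it is attained. If Z is a singleton, then σ(x,y) = r_k(x)l_k(y). Otherwise choose z<z′ in Z, taking z least and z′ greatest whenever these exist. This gives σ(x,y) = r_k(x)e(z)l_k(y). Since e is constant on Z, both rules are first-order. ∎

**Lemma 8.** There is a table t_X, FO-definable from a single set X, such that every word has a set X with t_X = v.

*Proof.* Let S = M×M with the associative product (a,b)(c,d) = (abc,d). Let Γ = {1,…,m} be given by Lemma 7 for S, and put N = m+1. We partition the word into convex cells, enough of which can store a colour from Γ.

**Cells.** A *block* is a class of the condensation "there are finitely many positions between x and y". A block is finite or has type ω, ω\* or ℤ. Call it *short* if it has fewer than N elements. Short blocks and their values are FO-definable. Cut every other block into convex *chunks*, each with at least N and fewer than 2N elements.

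A *patch* is a convex union of short blocks which, labelled by their values, form a P-shuffle for some P. If two patches meet, their intersection is a convex set of blocks without endpoints. They therefore have the same P, and their union is a patch. Consequently every patch lies in a unique maximal patch, which we call a *room*, and distinct rooms are disjoint.

Two positions lie in the same room exactly when they belong to a patch consisting of all positions strictly between some two short blocks. This is an FO condition.

The *cells* are the chunks, the rooms, and the short blocks outside rooms. Call chunks and rooms *writable*. We claim:

> (†) Between any two non-writable cells there is a writable cell.

Otherwise all blocks from the first cell to the second are short and lie outside rooms. Two finite blocks cannot be adjacent, so these blocks are densely ordered. By (F1) they contain a patch, a contradiction.

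**The set X.** Let w′ be the word of cells, labelled by their values. Write v′ and ℓ′ for its true table and its labels. Let D be the set of writable cells. On D, put σ(C,C′) = (v′(C,C′), ℓ′(C′)). This map into S satisfies the hypothesis of (F3), so we may colour D by Lemma 7.

Let X consist of the first c positions of each chunk of colour c, together with any c positions of each room of colour c.

**Decoding the cells.** The last position of a chunk is never in X. So, outside short blocks, chunks begin exactly at the elements of X that have no immediate predecessor in X. Two such positions x<y lie in the same chunk exactly when [x,y] has fewer than 2N elements and no chunk begins in (x,y]. Thus the cells are FO-definable from X. The colour of a writable cell is the number of elements of X in it, so it is FO-definable too.

The value of a convex subset K of a cell is FO-definable from K. Indeed, either K has fewer than 2N elements, or K lies in a room and meets several blocks. In the second case K consists of a P-shuffle of blocks, possibly preceded and followed by part or all of a short block. The set P is definable. In particular, the labels of w′ are definable. By Lemma 7, so is v′ on pairs from D.

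**Decoding v.** An interval (x,y) either lies within one cell, or consists of a convex set 𝒦 of whole cells and at most two parts of cells at its ends. By (†), 𝒦 consists of the convex hull of 𝒦∩D and at most one more cell on each side. If 𝒦∩D is empty, then 𝒦 has at most one cell.

Lemma 5, applied to w′ and E = 𝒦∩D, defines the value of that hull. So v(x,y) is a product of at most five FO-definable elements. For an arbitrary set X, let t_X be the table defined by these same formulas. ∎

**Proof of Theorem 1.** By Lemmas 5, 6 and 8, the language h⁻¹(F) is defined by

$$\exists X\,\forall Y\ \bigl(\mathrm{Check}(t_X,W,Y)\ \wedge\ \widehat{t_X}(W)\in F\bigr).$$

The first-order part is obtained by a fixed number of substitutions of the formulas described above. In each of them, M and A affect only the sizes of finite Boolean combinations and the lengths of blocks of like quantifiers, which are used to count up to 2N. So the number of alternations is bounded by an absolute constant. Applying the result to the complement and negating gives the ∀X∃Y form. ∎

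## 5. One set variable

For a ∈ M, let d(a) be the largest number of 𝒥-classes in a chain whose lowest member is the class of a.

**Proposition 9.** The relation v(x,y) = a has a one-variable definition of depth at most 2d(a), with no free set variable.

Theorem 2 follows, because val(W) = $\hat v(W)$ by Lemma 5.

*Proof.* We use induction on d(a). Let J be the 𝒥-class of a, and let U be the set of elements strictly 𝒥-above a. Call something *known* if it is FO-definable from the word and the relations v(x,y) = b for b ∈ U. By induction, known relations have one-variable definitions of depth at most 2d(a)−2.

If a convex set has value in U, so do all its convex subsets. Call a convex set K *small* if v(p,q) ∈ U for all p<q in K. Singletons are small, and so are convex subsets of small sets. Smallness is known. By Lemma 5 the value of a small set is known, even when that value is not in U.

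We shall define a *candidate* table c such that

$$v(x,y)\in J\quad\Longrightarrow\quad c(x,y)=v(x,y).\tag{1}$$

Nothing is required of c at other pairs. So, while constructing c, fix x<y with v(x,y) ∈ J. Every convex subset of (x,y) then has value in U∪J.

**Claim.** Let Z ⊆ [x,y] be nonempty and convex, with no nonempty small initial segment. Then there are z ∈ Z and an idempotent e ∈ J such that

$$\mathrm{val}(Z\cap(-\infty,z))=e^{\omega^*}\in J.$$

The symmetric statement holds for final segments and e^ω.

To prove the Claim, note that for each z ∈ Z there is z′<z in Z with v(z′,z) ∉ U. The same then holds for every smaller z′. So there is a coinitial sequence z₀>z₁>⋯ in Z with v(zᵢ₊₁,zᵢ) ∉ U for all i. By Ramsey's theorem we may pass to a subsequence on which all the intervals [zⱼ,zᵢ), for i<j, have the same value e. This value is idempotent. Both e and e^{ω\*} are values of convex subsets of (x,y), and neither is in U. So both are in J, and z = z₀ works.

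**Case A: the ℋ-classes of J are trivial.** We find a known element ρ with ρ ℛ v(x,y). Put

$$K=\{z\in(x,y):v(x,z)\in U\},\qquad Z=(x,y)\setminus K.$$

The set K is a small initial segment of (x,y), so val(K) is known. For z ∈ Z, the values of (x,z) and (x,z] lie in J. By stability, both are ℛ-equivalent to v(x,y). There are three possibilities, and it is known which one holds.

1. Z is empty. Take ρ = val(K).
2. Z∩(−∞,z] is small for some z ∈ Z. Take ρ = val(K)·val(Z∩(−∞,z]), which is the value of (x,z].
3. Z is nonempty and has no nonempty small initial segment. Take ρ = val(K)f^{ω\*}, where f is an idempotent of J fixed in advance.

We justify the third choice. By the Claim, J contains an idempotent e with v(x,y) ℛ val(K)e^{ω\*}. Write e = st and f = ts. Then e^{ω\*} = f^{ω\*}t and f^{ω\*} = e^{ω\*}s. Hence e^{ω\*} ℛ f^{ω\*}, and so ρ ℛ v(x,y).

Symmetrically, there is a known λ with λ ℒ v(x,y). Let c(x,y) be the element of J that is ℛ-equivalent to ρ and ℒ-equivalent to λ. It is unique because the ℋ-classes are trivial. Thus c is known and satisfies (1).

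**Case B: the ℋ-classes of J are nontrivial.** We first show that no idempotent e ∈ J has e^ω ∈ J. Suppose that one does. Since e^ω = e·e^ω, stability gives e = e^ω s for some s. Let g belong to the ℋ-class of e, which is a finite group. Then g^ω = e^ω, so

$$g=ge=g\,g^\omega s=g^\omega s=e.$$

This contradicts nontriviality. Symmetrically, no idempotent e ∈ J has e^{ω\*} ∈ J. By the Claim, every nonempty convex subset of [x,y] therefore has a nonempty small initial segment and a nonempty small final segment.

Call p<q a *step* if [p,q] is the union of a small initial segment and a small final segment. The largest small initial segment of [p,q] is

$$K=\{p\}\cup\{z\in(p,q]:v(p,z)\in U\}.$$

So p<q is a step exactly when [p,q]∖K is small. In that case

$$v(p,q)=\mathrm{val}((p,q)\cap K)\cdot\mathrm{val}((p,q)\setminus K).$$

Hence the steps and their values are known.

Next we show that a finite chain of steps leads from x to y. The points of [x,y] reachable from x, including x itself, form an initial segment Z. Suppose that Z ≠ [x,y]. Choose p in a small final segment of Z, and q in a small initial segment of [x,y]∖Z. Then p<q is a step, so q is reachable, a contradiction.

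Using Lemma 8, let c(x,y) be an element b such that

$$\exists X\ \bigl(t_X\text{ is additive, }\ t_X\text{ agrees with }v\text{ on all steps, and }\ t_X(x,y)=b\bigr).$$

The element v(x,y) satisfies this condition. No other element does, since an additive table is determined at (x,y) by its values along a finite chain from x to y. So (1) holds, and c has a one-variable definition of depth at most 2d(a)−1.

**Completing the induction.** In either case, define a table t by t(p,q) = v(p,q) if v(p,q) ∈ U, and t(p,q) = c(p,q) otherwise. For arbitrary x<y we have

$$v(x,y)=a\iff t(x,y)=a\ \wedge\ \forall X\ \mathrm{Check}(t,[x,y],X).\tag{2}$$

Indeed, if v(x,y) = a, then every pair in [x,y] has value in U∪J. By (1), t is correct on [x,y], and Lemma 6 gives the right side. The converse is immediate from Lemma 6.

The formulas defining t have no free set variable, so substituting them under ∀X causes no capture. Thus (2) is a one-variable definition of depth at most 2d(a). ∎

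## 6. Topological complexity

Recall that 𝒜ₛPₛ is the union, over all f ∈ ℕ^ℕ, of the sets ⋂ₖP_{f|k}. The operation 𝒜 is idempotent, commutes with preimages, and includes countable unions and intersections as special cases [6, §25]. By induction on n, it follows that

$$\mathfrak B_n\subseteq\Sigma_{n+1}\cap\Pi_{n+1},\qquad \mathcal A\,\mathfrak B_n=\Sigma_{n+1}.$$

Also Σₙ ≠ Πₙ for n ≥ 1, by Selivanovski's classical diagonal argument. There is a universal analytic set, and applying 𝒜 to a universal Πₙ set, with one parameter for each index s, gives a universal Σₙ₊₁ set.

### Upper bounds

Say that a relation on the positions of words is *in* a class if, for each tuple of rationals, the set of labellings of ℚ in which that tuple is non-blank and satisfies the relation belongs to the class. FO operations preserve 𝔅ₙ, because first-order quantifiers become countable unions and intersections.

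**Lemma 10.** If ψ is first-order in X and in finitely many relations that are in 𝔅ₙ, then ∃X ψ is in Σₙ₊₁.

*Proof.* Send a labelling to the countable sequence recording its letters and the truth values of these relations at all tuples. This map is 𝔅ₙ-measurable. For fixed first-order parameters, ψ is a Borel condition on the sequence and on X. So ∃X ψ is an analytic condition on the sequence, and is obtained by 𝒜 from clopen sets. Its preimage lies in 𝒜𝔅ₙ = Σₙ₊₁. ∎

In particular, a one-variable sentence of depth n defines a set in 𝔅ₙ.

**Proof of Theorem 3(a).** We show that the relation v(x,y) = a is in 𝔅_{d(a)}, following the proof of Proposition 9. By induction, known relations are in 𝔅_{d(a)−1}. In Case A the candidate is known.

In Case B, use instead as the candidate the value obtained by multiplying along a finite chain of steps from x to y. This also satisfies (1). It is defined by a countable union of known conditions, so it is in 𝔅_{d(a)−1}.

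Now (2) and Lemma 10 complete the induction, and Lemma 5 gives [L] ∈ 𝔅_d. ∎

### Lower bounds

A family of words u(ξ) is *continuous* if it is obtained by erasing the blanks from a labelling of a fixed countable order that depends continuously on ξ. Every countable order embeds in ℚ, so such families give continuous reductions to sets [L]. Continuous families are closed under concatenation along a fixed countable order, and under substitution of fixed words for letters.

We use the Kleene–Brouwer order <_KB on ℕ^{<ω}. A tree has an infinite branch exactly when it is not well-ordered by <_KB [6, §2].

**Proof of Theorem 3(b) and (c).** We first allow growing alphabets. Let L₀ consist of the empty word, over a one-letter alphabet.

Given Lₙ, add a fresh letter #. The *segment* of a #-position p is the subword on those z>p for which (p,z] contains no #. Let Lₙ₊₁ consist of the words in which the set

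$$\{p : p\text{ is labelled }\#\text{ and its segment is not in }L_n\}$$

is not well-ordered. This says that some nonempty subset X of that set has no least element. By relativization and induction, Lₙ₊₁ has a one-variable definition of depth n+1 that begins with ∃X. So it is regular by [1], and [Lₙ₊₁] ∈ Σₙ₊₁ by Lemma 10.

We show by induction that every Σₙ subset P of Cantor space has a continuous family u with ξ ∈ P ⇔ u(ξ) ∈ Lₙ. For n = 0 this is clear.

Let P = 𝒜ₛPₛ with all Pₛ ∈ Πₙ. Taking finite intersections, we may assume that the sets Pₛ decrease along branches. Then ξ ∈ P exactly when the tree T_ξ = {s : ξ ∈ Pₛ} has an infinite branch. By induction, choose continuous families uₛ with uₛ(ξ) ∉ Lₙ ⇔ ξ ∈ Pₛ. Put

$$u(\xi)=\prod_{s\in(\mathbb N^{<\omega},\,<_{KB})}\#\,u_s(\xi).$$

The #-positions whose segments are not in Lₙ form a copy of (T_ξ, <_KB). Hence u(ξ) ∈ Lₙ₊₁ exactly when ξ ∈ P.

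To pass to one letter, replace the i-th letter (i ≥ 1) by the order η+(i+1)+η. The original word is recovered by an FO interpretation: its occurrences of the i-th letter are the first points of the blocks of size i+1. Replace Lₙ by its inverse image under this interpretation. This preserves both hardness and the form of the definition.

Since [Lₙ] is Σₙ-complete, it is not in Πₙ, and so not in 𝔅ₙ₋₁. Therefore Lₙ has no one-variable definition of depth n−1. This proves (b).

An existential MSO sentence defines an analytic set. So both kinds of sentence in (c) define sets in 𝔅₁, whereas [L₂] ∉ 𝔅₁. ∎

## 7. The Borel languages

Let M be the syntactic ⊛-monoid of a regular language L, that is, the minimal one recognizing L. It is computable, and the recognizing morphism is onto.

Distinct elements of M are separated by a *context*. This is a word with any number of holes, such that filling all the holes with one of the two elements gives an accepted value and filling them with the other does not. Indeed, indistinguishability by contexts is a congruence, since the finitely many elements of M can be replaced one at a time. By minimality, this congruence is equality.

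We use the following characterization.

**Theorem (Colcombet–Sreejith [3]; see also [4]).** L is definable in weak MSO if and only if every idempotent e ∈ M satisfies the following conditions.

1. If e^ω = e or e^{ω\*} = e, then e^ω e^{ω\*} = e.
2. If e^ω = e^{ω\*} = e, then {e}^η = e.
3. If {e}^η = e, and P ⊆ M satisfies eae = e for all a ∈ P, then (P∪{e})^η = e.

**Proof of Theorem 4.** A weak MSO sentence defines a Borel set of finite rank, since ℚ has only countably many finite subsets. Conditions 1–3 are decidable. It remains to prove hardness when one of them fails.

We shall find e ≠ e′ in M and construct, for each countable order α, a word z(α) over M. Its value will be e if α is well-ordered and e′ otherwise.

The positions of z(α) will be finitely supported functions on α, compared at the largest point where they differ. For a tree T ordered by <_KB, the word z(T) will be the subword of z(ℕ^{<ω}) on the functions supported in T. So T ↦ z(T) is continuous. Place z(T) in a context separating e from e′, and replace each element of M by a fixed preimage. This reduces either the well-founded trees or the ill-founded trees to [L]. These sets are **Π**¹₁-complete and **Σ**¹₁-complete respectively [6, §27], so the theorem will follow.

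Write α = β+γ, where β is the largest well-ordered initial segment. Then γ has no least element, and γ is empty exactly when α is well-ordered.

**Suppose that condition 1 fails.** By symmetry, assume e^ω = e and e·e^{ω\*} ≠ e. Let z(α) consist of all finitely supported functions α → ℕ, each labelled e.

The word z(β) is nonempty and well-ordered, so it has value e by transfinite induction. If γ ≠ ∅, then z(γ) has order type 1+η. It is dense because one can increase a function at a point below the largest point of difference. The word z(α) is a sum of copies of z(β) indexed by z(γ). Its value is therefore e′ = e·{e}^η.

If e′ = e, then e^{ω\*} = (e·{e}^η)^{ω\*} = {e}^η. This gives e·e^{ω\*} = e, a contradiction. So e′ ≠ e.

**Suppose that condition 2 or 3 fails.** Note that {e}^η = e implies e^ω = e^{ω\*} = e. So in both cases there are an idempotent e and a set P = {a₀,…,a_{k−1}} containing e such that

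$$e^\omega=e^{\omega^*}=e,\qquad ea_ie=e\ \text{ for all } i,\qquad e':=P^\eta\ne e.$$

The positions of z(α) are the finitely supported functions α → ½ℤ that take integer values except possibly at the least point of their support. Label an integer-valued function by e. Label a function that takes the value n+½ by a_{n mod k}.

*The word z(β) has value e.* We use transfinite induction, the case β = 0 being clear. For δ<β, the positive functions whose largest support point is δ form the convex subword

$$a_0\,z(\delta)\,a_1\,z(\delta)\,a_2\cdots,$$

with indices taken modulo k. Its value is a₀e, by the induction hypothesis and the identities above. The same identities show that a₀e is idempotent and that (a₀e)^ω = a₀e. So, for β>0, all the positive functions together have value a₀e. Symmetrically, the negative functions have value ea_{k−1}. The total value is ea_{k−1}·e·a₀e = e.

*If γ ≠ ∅, then z(α) has value e′.* Group the positions by their restrictions to γ. An integer-valued restriction gives a convex copy of z(β), which has value e. Any other restriction gives a single position. So z(α) has the same value as z(γ), and it suffices to show that z(γ) is a P-shuffle.

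Clearly z(γ) has no endpoints. Let f<g be positions, and let δ be the largest point where they differ. Above δ they agree and are integer-valued. Choose an integer n with f(δ) ≤ n ≤ g(δ). Choose δ′<δ in γ that is at least as large as every support point of f or g below δ.

For r ∈ ½ℤ, let f_r agree with f above δ, take the value n at δ and the value r at δ′, and vanish elsewhere. If n<g(δ), then f<f_r<g for all sufficiently large r. If n = g(δ), the same holds for all sufficiently negative r. In either case every label in P occurs between f and g. Thus z(γ) is a P-shuffle. ∎
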